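\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Topological Index of Kerr--Newman Black Holes in $f(R)$ Gravity beyond Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A recently proposed index assigns $+1$ to an event horizon and $-1$ to an inner horizon, so that a Kerr--Newman black hole has $W=0$. It was argued that this value persists in $f(R)$ gravity when the scalar curvature is constant. We drop that assumption and determine $W$ in the full nonlinear theory, for stationary axisymmetric black holes near any non-extremal Kerr--Newman solution with an inner horizon, and near its distorted electrovacuum relatives. Unless $f''(0)$ belongs to a discrete resonant set, \emph{$W=0$ if and only if $R$ vanishes identically on the event horizon}. Every other sufficiently small curvature profile produces a spacelike singularity inside the hole and gives $W=+1$, at unchanged entropy, angular momentum and charge. At resonant couplings the index jumps along every direction outside a finite-dimensional space of profiles. The proof bounds from below the residue of the linearised scalaron at the inner horizon, and shows that this residue forces a nonlinear blow-up. In $R+\alpha R^2$ gravity with non-resonant $\alpha>0$, arbitrarily weak surrounding matter with negative stress trace therefore removes the inner horizon, which it does not do in General Relativity.
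\end{abstract}

\section{Introduction}

A black hole has an entropy and a temperature fixed by the geometry of its event horizon \cite{Bek,Haw}. A charged or rotating hole also has an inner horizon, with a formal entropy and temperature of its own. Topological methods have lately been used to sort black holes into classes that do not depend on the details of the solution \cite{WLM}.

Chen \cite{Chen} proposed such a classification for $f(R)$ gravity. The event horizon contributes $+1$ to an index $W$ and the inner horizon contributes $-1$. Non-extremal Kerr--Newman black holes then have $W=0$, and it is argued there that a small $R^2$ correction does not change this. The argument assumes constant scalar curvature and takes the survival of the inner horizon for granted. Non-constant curvature is listed as a limitation.

In General Relativity the value $W=0$ is indeed robust. Ansorg and Hennig \cite{AH,HA} showed that a stationary axisymmetric black hole keeps a regular inner horizon whatever matter surrounds it, provided that $J$ and $Q$ do not both vanish.

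The extra scalar degree of freedom of $f(R)$ gravity, the scalaron, may change this. Integral identities exclude inner horizons for homogeneous interiors with a tachyonic scalar \cite{HHKS} or a charged scalar \cite{CLY}, and for complex synchronized hair \cite{DHS}. Kasner-type interiors generated by small scalar data are also studied in \cite{Yang}, and mass inflation in $f(R)$ gravity in \cite{Lobo}. The closest rigorous result is due to Van de Moortel \cite{VdM}. He proved that, for almost all parameters, a small \emph{constant} value of a massive scalar on a Reissner--Nordstr\"om horizon replaces the inner horizon by a spacelike singularity. His proof uses a linear instability found by Kehle and Shlapentokh-Rothman \cite{KS}. He lists inhomogeneous perturbations and rotating black holes as open problems.

In this paper we treat both, in the stationary axisymmetric class with zero cosmological constant. Spin and charge are arbitrary in the non-extremal range, the reference black hole may be strongly distorted, and the scalaron may have any angular profile. For non-resonant couplings we find a full neighbourhood in which the inner horizon is regular exactly when $R\equiv0$ (Theorem~\ref{thm}).

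The idea that a linear instability seeds the collapse comes from \cite{VdM}. Two new difficulties arise here. The metric of a distorted hole does not allow separation of variables. Also, the linear instability weakens at high angular frequency and may be concentrated near the poles, so testing one mode at a time gives no uniform neighbourhood. We handle the first with a self-adjoint operator on the whole interior, and the second by combining interpolation with a stability estimate that has only polynomial loss.

Section~\ref{s2} sets up the equations and defines $W$. Section~\ref{s3} introduces the residue at the inner horizon and proves a local blow-up criterion. Section~\ref{s4} determines the index and treats the Starobinsky model. Section~\ref{s5} discusses scope and limitations, and Section~\ref{s6} concludes.

\section{Background: $f(R)$ Gravity and Kerr--Newman Interiors}\label{s2}

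\subsection{Field Equations and Entropy}

We set $G=1$ and take the action $\frac1{16\pi}\int\big(f(R)-F_{ab}F^{ab}\big)\sqrt{-\hat g}\,d^4x$. Throughout, $R$ is the scalar curvature of the physical metric $\hat g$. We assume:
\begin{itemize}
\item[(F)] $f$ is smooth on an open interval $I\ni0$, with $f(0)=0$ and $f'(0)=1$, and $f'>0$, $f''\neq0$ on $I$.
\item[(G)] $f'(I)=(0,\infty)$, and $|R|\le C(f'+1/f')^q$ on $I$ for some $C,q$.
\end{itemize}
Both hold for $f=R+\alpha R^2$ with any $\alpha\ne0$ and $I=\{1+2\alpha R>0\}$. Section~\ref{s42} explains what remains true without (G).

We pass to the Einstein frame \cite{Whitt},
\begin{equation}
g=f'(R)\,\hat g,\qquad \phi=\sqrt{3/2}\,\log f'(R),\qquad V(\phi)=\frac{Rf'-f}{2f'^2}.
\end{equation}
The field equations become $dF=d{*F}=0$ and
\begin{equation}\label{field}
\mathrm{Ric}(g)_{ab}=\partial_a\phi\,\partial_b\phi+Vg_{ab}+2F_{ac}F_b{}^c-\tfrac12F_{cd}F^{cd}g_{ab},\qquad \Box_g\phi=V'(\phi).
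\end{equation}
By (F) and (G), $V$ is smooth on $\mathbb R$ and, for some constants $b,C$,
\begin{equation}\label{V}
\begin{gathered}
V(0)=V'(0)=0,\qquad V''(0)=m^2:=\frac1{3f''(0)}\neq0,\\
|V|\le Ce^{b|\phi|},\qquad |V'|\le C|\phi|e^{b|\phi|}.
\end{gathered}
\end{equation}
Only \eqref{field} and \eqref{V} enter the proofs. Wald's entropy \cite{Wald} is a quarter of the horizon area measured with $g$.

\subsection{Horizon Data and the Index}

Consider a stationary axisymmetric black hole with a bifurcate event horizon and bifurcation sphere $S$. Matter may be present outside, away from the horizon. The solution induces axisymmetric data $(d,\phi_0)$ on $S$. Here $\phi_0=\phi|_S$, and $d$ consists of the induced metric of $g$, the connection of the normal bundle, and the normal electric and magnetic fields. The entropy, $J$ and $Q$ depend only on $d$.

Conversely, any smooth $(d,\phi_0)$, carried unchanged along the horizon generators, gives characteristic data for \eqref{field}. Rendall's theorem \cite{Rendall} provides a unique smooth solution to the future of $S$. By uniqueness it inherits the rotation and the boost symmetry of the data (see \cite{Racz} for the electrovacuum case). We call its maximal globally hyperbolic development the \emph{interior}.

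A \emph{regular inner horizon} is a Killing horizon with compact sections that forms the whole future boundary of the interior, and across which $\hat g$ extends smoothly with $R\in I$. Following \cite{Chen}, we put
\begin{equation}
W=\begin{cases}(+1)+(-1)=0&\text{if there is a regular inner horizon},\\ +1&\text{otherwise.}\end{cases}
\end{equation}
If $W=0$, the quotient of the interior by its symmetries has compact closure, so $\phi$ is bounded. Hence \emph{an unbounded $\phi$ implies $W=+1$.}

By the circularity theorem \cite{Carter}, the interior metric has the local form
\begin{equation}\label{metric}
g=e^{2\mu}(-d\tau^2+dy^2)+\frac{\rho^2}{X}dt^2+X(d\psi-\omega\,dt)^2,
\end{equation}
with coefficients depending on $\tau$ and $y$. Write $\sigma=\log X$ and $\nu=\mu+\sigma/2$, and let subscripts $\pm$ on these functions denote $\partial_\pm=\partial_\tau\pm\partial_y$.

The function $\sigma$, the twist potential and the two Maxwell potentials form the Ernst map $\Phi$ into the complex hyperbolic plane \cite{Mazur}. We normalise the target metric so that $|\nabla\sigma|=1$. Then \eqref{field} reduces to
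\begin{align}
\rho_{+-}&=2Ve^{2\mu}\rho,\label{e1}\\
2\rho\,\phi_{+-}+\rho_+\phi_-+\rho_-\phi_+&=-2\rho e^{2\mu}V',\label{e2}\\
D_\mp(\sqrt\rho\,\Phi_\pm)&=\sqrt\rho\,\Big(-\frac{\rho_\pm}{2\rho}\Phi_\mp+2Ve^{2\mu}\nabla\sigma\Big),\label{e3}\\
\nu_{+-}&=-\tfrac14\langle\Phi_+,\Phi_-\rangle-\tfrac12\phi_+\phi_-+Ve^{2\mu},\label{e4}
\end{align}
together with the constraints
\begin{equation}\label{e5}
\rho_{\pm\pm}-2\nu_\pm\rho_\pm=-\rho\big(\tfrac12|\Phi_\pm|^2+\phi_\pm^2\big)\le-\tfrac12\rho\,\sigma_\pm^2 .
\end{equation}

\subsection{Kerr--Newman and Distorted Kerr--Newman Solutions}

If $\phi_0=0$, then $R\equiv0$ and the interior is an electrovacuum solution $(g',F')$. Let $\mathcal G$ be the set of data $d$ for which this solution has the form \eqref{metric} with $y=\theta$ and
\begin{equation}\label{bg}
(\tau,\theta)\in(0,\pi)^2,\qquad\rho=\sin\tau\sin\theta,\qquad e^{2\mu}=:w,
\end{equation}
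and extends smoothly to a bifurcate inner horizon at $\tau=\pi$. The event horizon is at $\tau=0$. The functions $w>0$, $X/\sin^2\theta>0$ and $\omega$ are smooth in $(\cos\tau,\cos\theta)\in[-1,1]^2$. We call two elements of $\mathcal G$ \emph{close} if their interiors are $C^\infty$-close up to and including both horizons.

Every Kerr--Newman solution with $0<a^2+Q^2<M^2$ lies in $\mathcal G$, with
\begin{equation}\label{KN}
w=r^2+a^2\cos^2\theta,\qquad r=M+\sqrt{M^2-a^2-Q^2}\,\cos\tau .
\end{equation}
According to \cite{AH,HA}, so does every non-degenerate axisymmetric, stationary, electrically charged or neutral black hole that is electrovacuum and analytic near its event horizon and has $(J,Q)\ne(0,0)$. Our proofs use only the definition of $\mathcal G$.

\section{Residue Framework for the Inner Horizon}\label{s3}

Fix $d\in\mathcal G$. We write $\|\cdot\|_j$ for the $H^j$ norm on the round sphere with polar angle $\theta$, and $\|\cdot\|$ for the norm of $\mathcal H=L^2\big((0,\pi)^2,\sin\tau\sin\theta\,d\tau d\theta\big)$.

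\subsection{The Interior Spectrum and Resonant Couplings}

On invariant functions, $\Box_{g'}=w^{-1}L$, where
\begin{equation}
L=-\frac1{\sin\tau}\partial_\tau\sin\tau\,\partial_\tau+\Delta,\qquad \Delta=\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta .
\end{equation}
The operator $L$ does not depend on $d$. It is diagonal in the orthogonal basis $P_i(\cos\tau)P_l(\cos\theta)$ of $\mathcal H$, with eigenvalues $(i-l)(i+l+1)$. This defines it as a self-adjoint operator. Let $\Sigma(d)$ be the set of $\lambda\ne0$ for which $Lv=\lambda wv$ has a nonzero solution in the domain of $L$. We call the coupling \emph{resonant} if $m^2\in\Sigma(d)$.

\begin{lemma}\label{l1}
The set $\Sigma(d)$ has no finite accumulation point. Its elements have finite multiplicity and satisfy $|\lambda|\ge2/\max w$. If $m^2\notin\Sigma(d)$, then
\begin{equation}\label{res}
\|v\|\le C\|(L-m^2w)v\|
\end{equation}
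on the domain of $L$, and this persists under uniformly small changes of $w$.
\end{lemma}

\begin{proof}
The nonzero eigenvalues of $L$ have modulus at least $\max(2,i+l+1)$. So the partial inverse $L^{-1}$, set to zero on $\ker L$, is compact and has norm at most $1/2$.

The operator $T=w^{-1}L$ is self-adjoint for the inner product weighted by $w$, and $\ker T=\ker L$. Let $\Pi$ be the projection onto $(\ker T)^\perp$ for this inner product. For $v$ in the domain and in $(\ker T)^\perp$ we have $v=\Pi L^{-1}(wTv)$. Hence $T$ has a compact inverse on $(\ker T)^\perp$, of norm at most $\frac12\max w$.

It follows that the spectrum of $T$ is $\{0\}\cup\Sigma(d)$, with the stated properties. Since $m^2\neq0$, \eqref{res} is the resolvent bound. A small change of $w$ can be absorbed in its left side.
\end{proof}

\paragraph{Interpretive summary.} \emph{A massless field has infinitely many stationary modes that are regular on both horizons; they span $\ker L$. A massive field has none unless its mass is specially tuned.}

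\subsection{The Residue at the Inner Horizon}

Let $u$ be the solution of $Lu=m^2wu$ that is regular at $\tau=0$ and equals $\phi_0$ there. Put $z=\pi-\tau$ and define
\begin{equation}
A(\theta)=\lim_{\tau\to\pi}\sin\tau\,\partial_\tau u(\tau,\theta).
\end{equation}
Since $\partial_\tau u\sim A/z$, we call $A$ the \emph{residue} of $\phi_0$.

\begin{lemma}\label{l2}
\emph{(i)} The limit exists, $\|A\|_j\le C_j\|\phi_0\|_{j+3}$, and
\begin{align*}
\|u(\tau)\|_j&\le C_j(1+|\log z|)\,\|\phi_0\|_{j+1},\\
\|\sin\tau\,\partial_\tau u-A\|_j&\le C_jz^2(1+|\log z|)\,\|\phi_0\|_{j+3}.
\end{align*}

\emph{(ii)} The space $\mathcal N=\{\phi_0:A\equiv0\}$ is finite-dimensional.

\emph{(iii)} Suppose $m^2\notin\Sigma(d)$. For every $k$ and every $\beta>0$ there are $n\ge k$ and $\varepsilon_0>0$ such that
\[
\|\phi_0\|_n\le\varepsilon_0\quad\Longrightarrow\quad\sup|A|\ge\|\phi_0\|_k^{1+\beta}.
\]
\end{lemma}

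\begin{proof}
(i) The equation reads $u_{\tau\tau}+\cot\tau\,u_\tau=\Delta u-m^2wu$. So the energy $E_j=\|u_\tau\|_j^2+\|u\|_{j+1}^2$ obeys $E_j'\le-2\cot\tau\,\|u_\tau\|_j^2+CE_j$. This gives $E_j\le C\|\phi_0\|_{j+1}^2$ for $\tau\le\pi/2$, and $E_j\le Cz^{-2}\|\phi_0\|_{j+1}^2$ afterwards. Integrating $u_\tau$ gives the first estimate. The rest follows by integrating
\[
\partial_\tau(\sin\tau\,u_\tau)=\sin\tau\,(\Delta-m^2w)u .
\]

(ii) Let $h=\log(1+\cos\tau)$. It is regular at $\tau=0$, satisfies $Lh=1$ on $(0,\pi)$, and $\sin\tau\,h'\to-2$ as $\tau\to\pi$. Put $v=u+\frac12Ah$. Then $\sin\tau\,v_\tau\to0$ at both ends, $v$ grows at most logarithmically, and
\begin{equation}\label{vv}
(L-m^2w)v=\tfrac12\big(A+h\,\Delta A-m^2whA\big)\in\mathcal H .
\end{equation}
Integration by parts against $P_iP_l$ produces no boundary terms, so $v$ is in the domain of $L$. If $A=0$, then $u=v$ lies in $\ker(L-m^2w)$, which is finite-dimensional by Lemma~\ref{l1}.

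(iii) By \eqref{res} and \eqref{vv}, $\|u\|\le C\|A\|_2$. Let $x=\|\phi_0\|_0>0$. For $\tau\le\pi/2$ the energy bound gives $\|u(\tau)-\phi_0\|_0\le C\tau\|\phi_0\|_1$. Hence $\|u(\tau)\|_0\ge x/2$ for $\tau\le cx/\|\phi_0\|_1$. Integrating over this range with weight $\sin\tau$ gives
\[
x^2\le C\|\phi_0\|_1\|u\|\le C\|\phi_0\|_1\|A\|_2 .
\]
Now assume $\|\phi_0\|_n\le1$, so that $\|A\|_{n-3}\le C$. Interpolation gives $\|\phi_0\|_j\le x^{1-j/n}$ and $\|A\|_2\le C\|A\|_0^{1-2/(n-3)}$. Therefore
\[
\|\phi_0\|_k\le C\|A\|_0^{\gamma_n},\qquad \gamma_n=\frac{(1-k/n)\big(1-2/(n-3)\big)}{1+1/n}.
\]
Since $\gamma_n\to1$, we can choose $n$ with $1/\gamma_n<1+\beta$. Taking $\varepsilon_0$ small absorbs the constant.
\end{proof}

\paragraph{Interpretive summary.} \emph{Away from resonance, a small smooth profile cannot hide from the inner horizon. Its residue is almost as large as the profile, and so much larger than effects quadratic in it.}

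\subsection{From a Nonzero Residue to a Singularity}

The next lemma concerns the nonlinear equations. It uses estimates along characteristics, as is customary for Gowdy spacetimes \cite{Moncrief}. Define
\[
\ell_\pm=-\rho_\pm,\qquad p_\pm=\rho\,\phi_\pm/\ell_\pm .
\]

\begin{lemma}\label{l3}
Given $C_0$, there is $c>0$ with the following property. Let smooth data for \eqref{e1}--\eqref{e5} be given on a segment $\tau=\mathrm{const}$ of length $8\delta$. Suppose that, for a number $\eta\neq0$,
\[
\begin{gathered}
|\rho/\delta-1|,\ |\ell_\pm-1|,\ |p_\pm/\eta-1|\le\tfrac1{10},\qquad e^{2\mu}\le C_0,\\
\delta,|\eta|\le c,\qquad B:=\sup|\phi|\le1,\qquad\delta^2B\le c|\eta| .
\end{gathered}
\]
Then the development of the segment ends on a spacelike curve $\rho=0$, on approach to which $|\phi|\to\infty$. This curve is reached in finite proper time, for both $g$ and $\hat g$.
\end{lemma}

\begin{proof}
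Replacing $\phi$ by $-\phi$ if necessary, take $\eta>0$. We work in the triangle of dependence of the segment, which has height $4\delta$. Assume as a bootstrap hypothesis that $\ell_\pm$ and $p_\pm/\eta$ lie in $[\frac12,2]$. Then $\rho$ decreases along every causal curve, at rate at least $\frac12$ in $\tau$. So $\rho>0$ holds for a time less than $3\delta$.

\emph{Step 1: the lapse.} By \eqref{e5}, $\partial_+\log(\ell_+e^{-2\nu})\ge\rho\sigma_+^2/(2\ell_+)$. Since $e^{2\mu}=e^{2\nu-\sigma}$,
\[
\partial_+\log\frac{e^{2\mu}\sqrt\rho}{\ell_+}\le-\frac{\rho\,\sigma_+^2}{2\ell_+}-\sigma_+-\frac{\ell_+}{2\rho}=-\frac{(\rho\sigma_++\ell_+)^2}{2\rho\,\ell_+}\le0 .
\]
Hence $e^{2\mu}\le C(\delta/\rho)^{1/2}$.

\emph{Step 2: the potential.} We have $\phi_+=-p_+\,\partial_+\log\rho$. Along a $\partial_+$ line starting from values $(\rho_i,\phi_i)$ on the segment,
\begin{equation}\label{log}
\tfrac12\eta\log(\rho_i/\rho)\le\phi-\phi_i\le2\eta\log(\rho_i/\rho).
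\end{equation}
For small $c$ this gives $e^{b|\phi|}\le C(\delta/\rho)^{1/4}$. With \eqref{V} and Step 1,
\begin{equation}\label{src}
\rho e^{2\mu}|V|\le C\delta,\qquad \rho e^{2\mu}|V'|\le C\delta(B+\eta).
\end{equation}

\emph{Step 3: closing the bootstrap.} By \eqref{e1} and \eqref{src}, $\ell_\pm$ change by at most $C\delta^2$. Equations \eqref{e1} and \eqref{e2} also give
\begin{equation}
\partial_\mp p_\pm=\frac{\ell_\mp}{2\rho}\,(p_\mp-p_\pm)+\frac{\rho e^{2\mu}}{\ell_\pm}\,(2Vp_\pm-V').
\end{equation}
The first term is singular at $\rho=0$, but its coefficient is positive. It can neither raise the maximum of $p_+,p_-$ over a slice nor lower their minimum. The second term is at most $C\delta(B+\eta)$ in size. So the range of $p_\pm$ grows by at most $C\delta^2(B+\eta)\le Cc\eta$. For small $c$ both bootstrap bounds are strictly improved.

\emph{Step 4: continuation.} In a region $\rho\ge\rho_1>0$, the coefficients in \eqref{e3} are now bounded. Gronwall's inequality along characteristics bounds $|\Phi_\pm|$, and then \eqref{e4} bounds $\nu_\pm$. A semilinear wave system in $1+1$ dimensions continues smoothly while its fields and first derivatives stay bounded. So the solution exists wherever $\rho>0$ in the triangle.

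Since $3\delta<4\delta$, the curve $\rho=0$ crosses the triangle. It is spacelike because $\ell_\pm\in[\frac12,2]$. By \eqref{log}, $\phi\to\infty$ there. Finally, for small $c$ both $e^\mu$ and $e^\mu f'^{-1/2}$ are $O(\rho^{-1/2})$, which is integrable in $\tau$.
\end{proof}

\paragraph{Interpretive summary.} \emph{Close to the would-be inner horizon, the quantities $p_\pm$ are nonlinear versions of the residue. Once they are nearly constant and nonzero on a short segment, neither back-reaction nor the potential can cancel them.}

\section{Application to Kerr--Newman Black Holes in $f(R)$ Gravity}\label{s4}

\subsection{Approaching the Inner Horizon}

We must show that the linear solution $u$ stays accurate until Lemma~\ref{l3} applies. The residue may be large only near a pole. We therefore need accuracy at a distance from the inner horizon that shrinks with the amplitude.

\begin{lemma}\label{l4}
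There are integers $k,N\ge1$ and $\delta_0>0$ with the following property. Let $\delta\le\delta_0$ and $\varepsilon:=\|\phi_0\|_k\le\delta^N$. Then the interior with data $(d,\phi_0)$ contains an invariant spacelike slice, labelled by $\theta$, on which the following holds wherever $\sin\theta\ge\delta$. In coordinates \eqref{metric} with $y=\theta$ on the slice, the quantities
\[
\rho,\quad\rho_\pm,\quad e^{2\mu},\quad\phi,\quad\phi_\pm
\]
differ by at most $\varepsilon^2\delta^{-N}$ from those of $(g',u)$ at $\tau=\pi-\delta$.
\end{lemma}

\begin{proof}
The triple $(g',F',u)$ solves \eqref{field} up to the errors $du\otimes du+V(u)g'$ and $V'(u)-m^2u$. By \eqref{V} both are quadratic in $u$. We estimate its difference from the true solution in $H^6$, with $k$ large enough to cover the finitely many derivatives lost below.

\emph{Near the event horizon.} In Rendall's construction \cite{Rendall}, the transversal derivatives on the horizon are found from ordinary differential equations along the generators. The triple satisfies the same equations with the same data, up to $O(\varepsilon^2)$. So the jets of the true solution and of the triple differ by $O(\varepsilon^2)$, to any fixed order, on a compact part of the horizon.

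Subtracting a Taylor polynomial of that size turns the equation for the difference into a Cauchy problem with zero data and an $O(\varepsilon^2)$ source. The local energy estimate for quasilinear hyperbolic systems then bounds the difference by $C\varepsilon^2$ in a fixed future neighbourhood of $S$.

Now identify the two spacetimes by their normal exponential maps from $S$, which commute with rotations and boosts. By boost invariance we obtain invariant Cauchy data on a whole slice $\tau=\tau_0$ that differ from those of the triple by $O(\varepsilon^2)$. Here $\tau_0>0$ is fixed.

\emph{From $\tau_0$ to $\pi-\delta$.} Let $\psi$ corotate with the inner horizon, so that $\omega=O(z^2)$, and identify $t$ with $t+1$. With $s=-\log z$,
\[
z^{-2}g'=-w\,ds^2+\frac{\sin^2\tau}{z^2}\,\frac{\sin^2\theta}{X}\,dt^2+z^{-2}\big(w\,d\theta^2+X(d\psi-\omega\,dt)^2\big).
\]
As $s\to\infty$ the $t$ circle keeps a length of order one and the spheres expand. So this metric has bounded geometry, uniformly in $s$. Its lapse is bounded above and below, the injectivity radius of its slices is bounded below, and its curvature and second fundamental form are bounded with all derivatives. The volume of the slices is $O(e^{2s})$.

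Impose the wave-map gauge relative to $g'$, which preserves the symmetries. Take as unknowns
\[
z^{-2}(g-g'),\qquad z^{-1}(F-F'),\qquad\phi-u,
\]
measured with the rescaled metric. They satisfy a quasilinear hyperbolic system whose coefficients are built from the rescaled geometry, $ds$, $z^{-1}F'$ and $u$. The first three are bounded with all derivatives. By Lemma~\ref{l2}(i) and the equation for $u$, the required rescaled derivatives of $u$ are $O(\varepsilon(1+|s|))$. This is small when $\varepsilon\le\delta^N$.

Let $Y(s)$ be the $H^6$ energy norm of the unknowns. As long as $Y$ is below a fixed small constant, the energy estimate reads
\[
Y'\le CY+C\varepsilon^2e^{2s}(1+|s|)^2 ,
\]
with $C$ independent of $s$. Hence $Y\le C\varepsilon^2z^{-N_1}$ for some $N_1$. If $N\ge N_1$ and $\delta_0$ is small, this keeps $Y$ small up to $z=\delta$.

The Sobolev constants are uniform, so the same bound holds in $C^1$. The quantities in the statement are smooth functions of the fields and their first derivatives on the slice. Computing them where $\sin\theta\ge\delta$ costs a fixed power of $1/\delta$, which we absorb by increasing $N$.
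\end{proof}

\subsection{Determination of the Index}\label{s42}

Take $k$ and $N$ from Lemma~\ref{l4}, with $k\ge6$, and put $\beta=1/(2N+2)$.

\begin{proposition}\label{p5}
If $\varepsilon=\|\phi_0\|_k>0$ is sufficiently small and $\sup|A|\ge\varepsilon^{1+\beta}$, then the interior with data $(d,\phi_0)$ has a singular boundary as in Lemma~\ref{l3}.
\end{proposition}

\begin{proof}
By Lemma~\ref{l2}(i), $|A|+|\partial_\theta A|\le C\varepsilon$. Moving a distance of order $\varepsilon^\beta$ from a maximum of $|A|$ if necessary, we find $\theta_*$ with
\[
\sin\theta_*\ge c_1\varepsilon^\beta,\qquad \eta:=A(\theta_*),\qquad \tfrac12\varepsilon^{1+\beta}\le|\eta|\le C\varepsilon .
\]
Choose $\delta=\varepsilon^{2\beta}$. Then $\varepsilon\le\delta^N$, and the error in Lemma~\ref{l4} is $\varepsilon^2\delta^{-N}=\varepsilon^{1+2\beta}=o(\eta)$.

Consider the segment $|\theta-\theta_*|\le4\delta$ of the slice, and rescale $t$ so that $\rho$ is divided by $\sin\theta_*$. We have $\delta/\sin\theta_*\to0$ and $\varepsilon^{1+2\beta}=o(\delta^2)$. So \eqref{bg} and Lemma~\ref{l4} give
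\[
\rho=\delta(1+o(1)),\qquad\ell_\pm=1+o(1),\qquad e^{2\mu}\le2\max w .
\]
On the segment, $A-\eta=O(\varepsilon\delta)=o(\eta)$. By Lemma~\ref{l2}(i),
\[
\delta\,u_\tau=A+O(\varepsilon\delta^2|\log\delta|),\qquad \delta\,u_\theta=O(\varepsilon\delta|\log\delta|)=o(\eta).
\]
Hence $p_\pm=\eta(1+o(1))$. Finally, $B=O(\varepsilon|\log\delta|)$, so $B\to0$ and $\delta^2B=o(\eta)$.

All hypotheses of Lemma~\ref{l3} hold for small $\varepsilon$. The solution it constructs is a globally hyperbolic development of part of the slice, so it lies in the interior.
\end{proof}

\begin{theorem}\label{thm}
Let $f$ satisfy \emph{(F)} and \emph{(G)}, and let $d\in\mathcal G$.
\begin{itemize}
\item[(a)] Suppose $1/(3f''(0))\notin\Sigma(d)$. There are $n$ and $\varepsilon_0>0$ such that, for all smooth axisymmetric $\phi_0$ with $\|\phi_0\|_n<\varepsilon_0$,
\begin{equation}
W=\begin{cases}0&\text{if $R\equiv0$ on the event horizon},\\+1&\text{otherwise.}\end{cases}
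\end{equation}
In the second case, $f'(R)$ tends to $\infty$ or to $0$ along a spacelike part of the future boundary of the interior, reached in finite proper time. The same $n$ and $\varepsilon_0$ serve for all data in $\mathcal G$ sufficiently close to $d$.
\item[(b)] For every value of $f''(0)\ne0$, resonant or not, and every $\phi_0$ outside the finite-dimensional space $\mathcal N$, the data $(d,\xi\phi_0)$ have $W=+1$ for all sufficiently small real $\xi\neq0$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\phi_0=0$, the interior is $(g',F')$ and $W=0$. If $\phi_0\ne0$ in case (a), Lemma~\ref{l2}(iii) supplies the hypothesis of Proposition~\ref{p5}. Then $\phi$ is unbounded, so $W=+1$. All constants depend only on $V$, on the constant in \eqref{res}, and on finitely many smooth bounds for $(g',F')$. By Lemma~\ref{l1} they are locally uniform in $d$.

In case (b), the residue of $\xi\phi_0$ is $\xi A$ with $A\not\equiv0$. So $\sup|\xi A|\ge\|\xi\phi_0\|_k^{1+\beta}$ for small $\xi$, and Proposition~\ref{p5} applies again.
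\end{proof}

If only (F) holds, fix a compact interval $I_0\subset I$ with $0$ in its interior. Cut $V$ off outside the corresponding range of $\phi$, so that \eqref{V} holds. The modified and the true solutions agree while $R\in I_0$. So wherever the theorem asserts $W=+1$, the curvature reaches an endpoint of $I_0$ inside the hole. The smallness threshold now depends on $I_0$.

\paragraph{Interpretive summary.} \emph{The black holes with data $(d,0)$ and $(d,\phi_0)$ have the same entropy, angular momentum and charge, and their horizon data can be arbitrarily close. Their indices differ.}

\subsection{Example: The Starobinsky Model $f(R)=R+\alpha R^2$}

Here $m^2=1/(6\alpha)$ and $V=\big(1-e^{-\sqrt{2/3}\,\phi}\big)^2/(8\alpha)$. The Kerr--Newman metric is an exact solution for every $\alpha$, so its horizon radii do not depend on $\alpha$.

By Lemma~\ref{l1}, the resonant values of $\alpha$ can accumulate only at $0$. By \eqref{KN}, $\max w=r_+^2+a^2$, so there is no resonance when
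\begin{equation}
|\alpha|>\frac{r_+^2+a^2}{12}.
\end{equation}
For the parameters $M=1$, $a=Q=\frac12$ used in \cite{Chen}, the right side is $(7+4\sqrt2)/48<0.27$. Theorem~\ref{thm}(a) holds for all $|\alpha|$ above this value, and for all but a discrete set of nonzero values below it. Part (b) holds for every $\alpha\neq0$.

Ordinary matter produces nonzero $\phi_0$ without any tuning.

\begin{corollary}\label{cor}
Let $\alpha>0$ be non-resonant for a Kerr--Newman solution in $\mathcal G$. Consider a stationary, axisymmetric, circular, asymptotically flat black hole with a bifurcate horizon and $R\to0$ at infinity. Let it be surrounded by matter whose stress tensor vanishes near the horizon and has trace $T\le0$, $T\not\equiv0$. If the distortion is weak, in the sense that $d\in\mathcal G$ is close to the Kerr--Newman data and $\|\phi_0\|_n<\varepsilon_0$, then $W=+1$.
\end{corollary}

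\begin{proof}
The trace of the field equations is $6\alpha\,\Box_{\hat g}R-R=8\pi T\le0$. Drop the frame-dragging term from the exterior metric and make $t$ imaginary, with period the inverse Hawking temperature. This gives a Riemannian metric that is smooth at the horizon and on the axis. Its Laplacian equals $\Box_{\hat g}$ on invariant functions.

The maximum principle gives $R\ge0$. Since $T\not\equiv0$, the strong maximum principle gives $R>0$ everywhere, including on the horizon. Theorem~\ref{thm}(a) now applies.
\end{proof}

For a perfect fluid, $T<0$ means that the pressure is below a third of the energy density.

\paragraph{Interpretive summary.} \emph{A light ring of dust leaves the inner horizon regular in General Relativity. In the Starobinsky model it raises $R$ slightly on the event horizon, and at non-resonant couplings this is enough to change the index.}

\section{Discussion}\label{s5}

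\subsection{Physical Interpretation and Broader Context}

Theorem~\ref{thm} locates the limit of the invariance proposed in \cite{Chen}. Near a non-resonant Kerr--Newman solution, constant curvature is necessary as well as sufficient for $W=0$. Isolated black holes in the Starobinsky model with $\alpha>0$ do have $R\equiv0$ \cite{Whitt,SF}, so they keep $W=0$. That value is not protected against a stationary environment, and the theorem of Ansorg and Hennig has no counterpart in this theory.

Since the proofs use only \eqref{V}, they also cover a free Klein--Gordon field with either sign of $m^2$. For zero cosmological constant they extend the destruction of the inner horizon found in \cite{VdM} from a one-parameter spherical family to an infinite-dimensional neighbourhood of rotating solutions.

The mechanism differs from the blueshift of decaying perturbations, which leads to a null singularity \cite{LS}. Our perturbation is stationary, and the singularity we find is spacelike.

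\subsection{Limitations and Assumptions}

\begin{itemize}
\item The scalaron data are small and axisymmetric, and the vacuum curvature is zero. The threshold $\varepsilon_0$ is not explicit, and is not uniform near a resonance or as $\alpha\to0$.
\item We construct a singular part of the future boundary, which suffices to fix $W$. We do not describe the whole boundary, as \cite{VdM} does in spherical symmetry.
\item We construct interiors only. Corollary~\ref{cor} applies to any exterior that meets its hypotheses.
\item The index counts horizons. It differs from the winding number of \cite{WLM}, which counts equilibrium branches at fixed temperature. We make no claim about microstates.
\end{itemize}

\subsection{Future Directions}

At a resonance, it remains to decide whether nonlinear solutions with $W=0$ branch off along $\mathcal N$. With a cosmological constant the interior is no longer the square \eqref{bg}, and we expect small divisors to complicate Lemma~\ref{l1}. Large scalaron data and non-axisymmetric distortions are also open.

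\section{Conclusion}\label{s6}

We have determined the horizon index of stationary axisymmetric $f(R)$ black holes near Kerr--Newman and its distorted relatives, without assuming constant curvature.
\begin{itemize}
\item \textbf{Exact criterion.} For non-resonant couplings and small data, $W=0$ if and only if $R$ vanishes on the event horizon. Otherwise a spacelike singularity forms and $W=+1$.
\item \textbf{All couplings.} The resonances form a discrete set. At each of them the index still jumps along every direction outside a finite-dimensional space.
\item \textbf{Contrast with General Relativity.} In the non-resonant Starobinsky model with $\alpha>0$, weak ordinary matter outside the hole is enough to remove the inner horizon.
\end{itemize}

\end{document}
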